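\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\srt}[1]{\mathsf{#1}}
\newcommand{\D}[1]{\langle #1\rangle}
\newcommand{\Bx}[1]{[#1]}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\fA}{\mathcal A}
\newcommand{\fB}{\mathcal B}
\newcommand{\K}{\mathsf K}
\newcommand{\var}{\mathrm{var}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1:}}

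\title{Busy beaver bounds on the complexity of Sahlqvist axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much more complex a modal axiom can become when it is replaced by an equivalent Sahlqvist formula. The length, the modal depth and the number of variables of the best Sahlqvist formula defining the same frames all grow, in the worst case, like the busy beaver function of machines with oracle $\emptyset''$. If the two formulae must axiomatise the same logic, the growth is that of the ordinary busy beaver function. The lower bounds are attained by axioms in one variable and also hold for inductive formulae. This answers a question of Balbiani, Fern\'andez-Duque, Herzig and Iliev.
\end{abstract}

\section{Introduction}

Sahlqvist's theorem \cite{Sahlqvist} is the standard route from a modal axiom to a first-order frame condition and a completeness proof. It applies to axioms of a prescribed shape, so an axiom of another shape has to be rewritten first. This paper is about the cost of that rewriting.

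Vakarelov \cite{Vakarelov} conjectured that some frame conditions need more propositional variables in Sahlqvist form than in unrestricted form. Balbiani, Fern\'andez-Duque, Herzig and Iliev \cite{BFHI} developed games for proving lower bounds on formulae that define classes of frames, and posed the general problem. Is there a natural complexity measure for which Sahlqvist formulae are super-polynomially, or even exponentially, more complex than equivalent unrestricted ones, and how large can the gap be? Iliev \cite{Iliev} has since confirmed Vakarelov's conjecture. It is also known that first-order definability \cite{Chagrova} and Sahlqvist axiomatisability \cite{CZ} are undecidable. We are not aware of an earlier super-polynomial gap.

We find the size of the gap for length, modal depth and number of variables. Our results are the following.
\begin{enumerate}
\item Let $f$ be any function computable with oracle $\emptyset''$. There is a formula $\varphi$ in \emph{one} variable whose class of frames is defined by a Sahlqvist formula, although every such Sahlqvist formula has more than $f(|\varphi|)$ variables and modal depth greater than $f(|\varphi|)$. The bounds also hold for the inductive formulae of Goranko and Vakarelov \cite{GV}.
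\item This is optimal. Up to a computable change of argument, the gap for each of the three measures is the busy beaver function for the oracle $\emptyset''$. If only finite frames are compared, it is the busy beaver function for $\emptyset'$. If the two formulae must axiomatise the same normal logic, it is the ordinary busy beaver function. In particular, the gap remains non-computable for canonical axioms.
\item The length of the shortest first-order correspondent of a modal formula also outgrows every $\emptyset''$-computable function. Hence no extension of the Sahlqvist class with computable correspondents removes the gap in length.
\item The preorders of depth at most $n$ are defined by a formula of modal depth $2$, while Sahlqvist and inductive definitions need modal depth at least $n-1$.
\end{enumerate}

Non-computable gaps in succinctness are familiar from formal language theory \cite{Hartmanis}, where some have been located in the arithmetical hierarchy \cite{GHK,BG}. Our upper bounds are search arguments of the kind used there. Such methods count descriptions of a given size, so they do not give lower bounds on the number of variables alone, or on the modal depth alone: bounding one of these leaves infinitely many inequivalent formulae. Our main tool is instead a relation between models, called a cover, along which refutations of Sahlqvist formulae can be moved.

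Section~\ref{secPrelim} fixes the terminology and Section~\ref{secCover} introduces covers. Section~\ref{secDepth} applies them to preorders. Section~\ref{secRuler} constructs our one-variable axioms and their Sahlqvist equivalents, and Section~\ref{secLower} proves lower bounds for them. Section~\ref{secGap} determines the gap, Section~\ref{secFO} treats first-order correspondents, and Section~\ref{secConc} lists open questions. A recursion-theoretic lemma is proved in the appendix.

\section{Technical preliminaries}\label{secPrelim}

As in \cite{BFHI}, formulae are built from literals $p,\overline p$ and $\top,\bot$ with $\wedge,\vee,\Diamond,\Box$. The connectives $\neg$ and $\to$ are abbreviations, and $\varphi[\xi/p]$ results from replacing $p$ by $\xi$ and $\overline p$ by $\neg\xi$. Our three \emph{measures} are the length $|\varphi|$ (the number of nodes of the syntax tree), the modal depth $\md(\varphi)$ and the number $\var(\varphi)$ of different variables.

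In a frame $(W,R)$ we say that $x$ \emph{sees} $y$ if $xRy$. We write $R(x)$ for the set of successors of $x$, and $R(X)=\bigcup_{x\in X}R(x)$. A valuation $V$ assigns to each point the set of variables true there. The least normal logic containing $\varphi$ is $\K\oplus\varphi$.

A formula is \emph{positive} if it has no literal $\overline p$, and \emph{negative} if it has no literal $p$. Variable-free formulae are both.

\begin{definition}
A \emph{Sahlqvist antecedent} is built from formulae $\Box^np$ ($n\ge0$) and negative formulae using $\wedge,\vee,\Diamond$. The \emph{Horn formulae} are given by
\[
\zeta::= p\mid \nu\mid \zeta\wedge\zeta\mid \nu\vee\zeta\mid\zeta\vee\nu\mid\Box\zeta\qquad(\nu\text{ negative}),
\]
and a \emph{regular antecedent} is built from Horn formulae using $\wedge,\vee,\Diamond$. A formula is \emph{Sahlqvist} (\emph{regular}) if its negation is a Sahlqvist (regular) antecedent.
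\end{definition}

Thus $\eta\to\pi$ is Sahlqvist when $\eta$ is a Sahlqvist antecedent and $\pi$ is positive, and Sahlqvist formulae are closed under $\wedge$, $\vee$ and $\Box$. Our regular formulae include the monadic regular formulae of \cite{GV}. They therefore include the inductive formulae of the basic language, which in turn include the Sahlqvist formulae. All our lower bounds are proved for regular formulae. Exchanging $p$ with $\overline p$ affects neither validity nor our measures, so the bounds also apply to definitions that allow such exchanges.

We use Sahlqvist's theorem in the following form \cite[Theorems 3.54 and 4.42]{BdRV}: if $\sigma$ is Sahlqvist, then a first-order sentence defining its frames can be computed from $\sigma$, and a formula belongs to $\K\oplus\sigma$ if and only if it is valid on all these frames. The same is true of inductive formulae \cite{GV}.

\begin{definition}
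We write
\begin{itemize}
\item $\varphi\equiv_1\psi$ if $\K\oplus\varphi=\K\oplus\psi$;
\item $\varphi\equiv_2\psi$ if $\varphi$ and $\psi$ are valid on the same finite frames;
\item $\varphi\equiv_3\psi$ if $\varphi$ and $\psi$ are valid on the same frames.
\end{itemize}
For a measure $\mu$, let $\Gap_i^\mu(n)$ be the maximum of
\[
\min\{\mu(\sigma):\sigma\text{ is Sahlqvist and }\sigma\equiv_i\varphi\}
\]
over all $\varphi$ with $|\varphi|\le n$ for which such a $\sigma$ exists.
\end{definition}

Here and below the maximum of the empty set is $0$. The maximum exists because there are finitely many formulae of each length up to renaming of variables. Note that $\equiv_1$ implies $\equiv_3$, which implies $\equiv_2$. The question in \cite{BFHI} concerns $\equiv_3$.

Let $\BB_i(n)$ be the largest number output by a Turing machine with at most $n$ states and a fixed alphabet that halts when started on the blank tape with oracle $\emptyset^{(i-1)}$. The function $\BB_i$ is computable in $\emptyset^{(i)}$. By Rad\'o's argument \cite{Rado}, it eventually exceeds every total function computable in $\emptyset^{(i-1)}$.

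\section{Covers}\label{secCover}

In the frame games of \cite{BFHI}, one player picks a valuation on a frame outside the class to be defined (``on the right''), and the other answers with models on frames inside the class (``on the left''). We follow this pattern, but our answer has to defeat only regular formulae. The next definition combines two known ideas: negative formulae are preserved along directed simulations \cite{KdR}, and Horn-like conditions survive intersections of valuations \cite{vB}.

\begin{definition}
A \emph{cover} of a model $(W,R,V)$ by a model $(W',R',V')$ is a relation $\lhd$ between points of $W'$ and nonempty subsets of $W$ such that, whenever $y\lhd X$,
\begin{enumerate}
\item[(C1)] $V'(y)=\bigcap_{x\in X}V(x)$;
\item[(C2)] for every $y'\in R'(y)$ there is $X'\subseteq R(X)$ such that $y'\lhd X'$ and $X'$ meets $R(x)$ for each $x\in X$;
\item[(C3)] for every $x'\in R(X)$ there are $y'\in R'(y)$ and $X'\ni x'$ with $y'\lhd X'$.
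\end{enumerate}
\end{definition}

A point may be related to several sets. This will be essential in Section~\ref{secVar}.

\begin{lemma}\label{lemCover}
Let $\lhd$ be a cover and let $y\lhd X$.
\begin{enumerate}
\item A negative formula that is true at some point of $X$ is true at $y$.
\item A Horn formula that is true at all points of $X$ is true at $y$.
\end{enumerate}
Moreover, if $W\subseteq W'$, $R\subseteq R'$ and $x\lhd\{x\}$ for all $x\in W$, then every regular antecedent true at $x$ in $(W,R,V)$ is true at $x$ in $(W',R',V')$.
\end{lemma}

\begin{proof}
For (1) we use induction on the formula. Literals $\overline p$ are handled by (C1), and $\top,\bot,\wedge,\vee$ are immediate. If $\Diamond\nu$ holds at $x\in X$, apply (C3) to a witness. If $\Box\nu$ holds at $x\in X$ and $y'\in R'(y)$, then the set $X'$ given by (C2) contains a successor of $x$, so $\nu$ holds at $y'$.

For (2), variables are handled by (C1), negative formulae by (1), and $\wedge$ is immediate. Suppose $\nu\vee\zeta$ holds throughout $X$. Then either $\nu$ holds somewhere in $X$ and (1) applies, or $\zeta$ holds throughout $X$ and the induction hypothesis applies. If $\Box\zeta$ holds throughout $X$, then $\zeta$ holds throughout every $X'\subseteq R(X)$, and we use (C2).

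The last claim follows from (2) by induction on the antecedent, since the witnesses of its diamonds remain available.
\end{proof}

\section{The bounded depth axioms}\label{secDepth}

Our first application is to a familiar class. A \emph{strict chain} in a preorder is a sequence of points each of which sees the next one and is not seen by it. Let $\mathbf D_n$, for $n\geq1$, be the class of preorders with no strict chain of $n+1$ points.

\begin{theorem}\label{thmDepth}
The class $\mathbf D_n$ is defined by a formula of modal depth $2$, and also by a Sahlqvist formula. Every regular formula defining it has modal depth at least $n-1$.
\end{theorem}

\begin{proof}
Put $\eta_n=p_n$ and $\eta_j=p_j\wedge\Diamond(\Box\overline p_j\wedge\eta_{j+1})$ for $j<n$. Each of the formulae
\[
\eta_0\qquad\text{and}\qquad p_0\wedge\bigwedge_{j<n}\big(\Box(p_j\to\Diamond p_{j+1})\wedge\Box(p_{j+1}\to\Box\overline p_j)\big)
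\]
is satisfiable on a preorder exactly when it has a strict chain of $n+1$ points: given the chain, make $p_j$ true at its $j$-th point only. Conjoining their negations with $p\to\Diamond p$ and $\Diamond\Diamond p\to\Diamond p$ gives the two definitions. Now let $\psi$ be a regular formula of depth $d$ defining $\mathbf D_n$.

\step{the model on the right} The frame $(\{0,\dots,n\},\ge)$ is not in $\mathbf D_n$, so $\neg\psi$ is true at some point $a_0$ under some valuation.

\step{the model on the left} Take points $(a,j)$ and $\hat a$, for $0\le a\le n$ and $0\le j\le d$. Every point sees itself. In addition, $(a,j)$ sees $\hat b$ and $(b,j')$ whenever $b\le a$ and $j<j'$. This is a preorder whose strict chains have at most $d+2$ points. Put $(a,j)\lhd\{a\}$ and $\hat a\lhd\{0,\dots,a\}$, and define the valuation by (C1). Condition (C2) is immediate, and in (C3) we can always take $y'=\hat a$. So $\lhd$ is a cover.

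\step{transfer of the refutation} By Lemma~\ref{lemCover}(2) and induction, a regular antecedent of depth at most $d-j$ that is true at $a$ is true at $(a,j)$. Hence $\psi$ is false at $(a_0,0)$. The new frame is therefore not in $\mathbf D_n$, and $d+2\ge n+1$.
\end{proof}

\section{The ruler axioms}\label{secRuler}

We now attach a modal formula to every machine. It is convenient to describe machines by their space-time diagrams.

An \emph{automaton} $M$ consists of a finite alphabet $\Gamma$, containing five distinct symbols $\so,\srt1,\srt0,\#,\srt r$, and a map $\delta\colon\Gamma^3\to\Gamma\setminus\{\so,\srt1,\srt0,\#\}$. For $m\le\omega$, its \emph{diagram} $D_m\colon\mathbb N^2\to\Gamma$ is defined as follows. Row $0$ is $\so\,\srt1^m\,\srt0\,\srt0\cdots$ if $m$ is finite and $\so\,\srt1\,\srt1\cdots$ if $m=\omega$. Further,
\[
D_m(t+1,0)=\#,\qquad D_m(t+1,j+1)=\delta\big(D_m(t,j),D_m(t,j+1),D_m(t,j+2)\big).
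\]
We say that $M$ \emph{rejects} $m$ if $\srt r$ occurs in $D_m$, and that $m$ is \emph{periodic} if $D_m$ has only finitely many different rows.

\begin{theorem}\label{thmRuler}
From an automaton $M$ one can compute a formula $\varphi_M$ in one variable with the following properties.
\begin{enumerate}
\item[(a)] Let $i\in\{1,2,3\}$. There is a Sahlqvist formula $\sigma\equiv_i\varphi_M$ if condition $(\mathrm B_i)$ holds for some finite $N$, where
\begin{itemize}
\item[$(\mathrm B_1)$] $M$ rejects every $m$ with $N<m\le\omega$;
\item[$(\mathrm B_2)$] no finite $m>N$ is periodic;
\item[$(\mathrm B_3)$] $M$ rejects every finite $m>N$.
\end{itemize}
\item[(b)] Let $m$ be finite and not rejected by $M$, and let $\psi$ be regular. Suppose that $\psi\equiv_3\varphi_M$, or that $\psi\equiv_2\varphi_M$ and $m$ is periodic. Then $4^{\var(\psi)}>m$ and $\md(\psi)\ge m$.
\end{enumerate}
\end{theorem}

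This section defines $\varphi_M$ and proves (a). Part (b) is proved in Section~\ref{secLower}.

Here is the idea. A frame for $\varphi_M$ may contain a diagram, whose input word we call a ruler. To the points of the ruler we attach sets $Z_n$ and $Y_n$. The formula forbids a pattern in which all members of the sets $Z_n$ satisfy $\Diamond p\wedge\Diamond\overline p$, suitably relativised. This condition is not Horn. Auxiliary axioms allow us to trade it for the conditions $Z_{n-1}\cap Y_n=\varnothing$, which a Sahlqvist formula can express by spending one variable on each $n$. We shall see that a bounded supply of variables cannot do this.

\subsection{Sorts and grids}

The two devices of this subsection, labelling points by variable-free formulae and building grids from commuting functions, are standard in undecidability proofs; see for instance \cite{CZbook,Kracht}.

The \emph{sorts} are the symbols of $\Gamma$ and six further symbols $\srt h,\srt v,\srt u,\sw,\sbb,\scc$. Number them $1,\dots,K-1$, put $d_l=\Diamond^l\top\wedge\Box^{l+1}\bot$, and identify the $j$-th sort with the variable-free formula
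\[
\Diamond d_K\wedge\Diamond d_j\wedge\bigwedge_{1\le l<K,\ l\ne j}\neg\Diamond d_l .
\]
In any frame, a point has at most one sort. Conversely, given a directed graph with a sort prescribed for each point, add a path of \emph{markers} $z_K\to\dots\to z_0$, and let each point of the $j$-th sort see $z_j$ and $z_K$. Then $d_l$ holds only at $z_l$ for $l\le K$. So the old points have the prescribed sorts and the markers have none. When we describe frames below, the markers and the edges to them are added tacitly.

A \emph{cell} is a point satisfying $\cell=\bigvee_{a\in\Gamma}a$, and an \emph{origin} is a point of sort $\so$. For variable-free $a$ put $\D a\psi=\Diamond(a\wedge\psi)$. We further abbreviate
\[
\D E=\D{\srt h}\D\cell,\qquad \D T=\D{\srt v}\D\cell,\qquad \D U=\D{\srt u}\D\cell,\qquad \D S=\D{\srt h}\D{\srt1}.
\]
Square brackets denote the dual boxes, and $E,T,U,S$ also denote the corresponding two-step relations. Let $\beta$ be the conjunction of the following Sahlqvist formulae, where $a,a',a''$ range over $\Gamma$:
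\begin{gather}
\cell\to\D E\top\wedge\D T\top,\qquad \neg\srt r,\tag{$\beta1$}\\
\D Ep\to\Bx Ep,\qquad \D Tp\to\Bx Tp,\qquad \D E\D Tp\to\D T\D Ep,\tag{$\beta2$}\\
\so\vee\srt1\to\Bx E(\srt1\vee\srt0),\qquad \srt0\to\Bx E\srt0,\qquad \so\vee\#\to\Bx T\#,\tag{$\beta3$}\\
a\wedge\D E(a'\wedge\D Ea'')\to\Bx T\Bx E\delta(a,a',a''),\tag{$\beta4$}\\
\so\wedge p\to\D Up,\qquad \D U\D Sp\to\D Up.\tag{$\beta5$}
\end{gather}
On a frame validating $\beta$, the relations $E$ and $T$ are commuting total functions on the cells, and $S$ is a partial function. The \emph{ruler} of an origin is the maximal $S$-path starting there. Its \emph{length} is its number of steps, possibly $\omega$. By $(\beta5)$, all points of the ruler are $U$-successors of its origin. Put
\[
\lambda=\neg\big(\so\wedge p\wedge\Bx U(p\to\D Sp)\big).
\]

\begin{lemma}\label{lemGrid}
Let $\mathcal F$ validate $\beta$. If some ruler in $\mathcal F$ has length $m\le\omega$, then $M$ does not reject $m$, and if $\mathcal F$ is finite then $m$ is periodic. Moreover, $\mathcal F$ validates $\lambda$ if and only if all its rulers are finite.
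\end{lemma}

\begin{proof}
Let $x$ be the origin of a ruler of length $m$. By $(\beta3)$, $(\beta4)$ and induction on $t$, the cell $E^jT^tx$ has sort $D_m(t,j)$. So $\srt r$ does not occur in $D_m$, and row $t$ is determined by the point $T^tx$. This proves the first claim.

If a ruler is infinite, making $p$ true exactly on it refutes $\lambda$. Conversely, if $\lambda$ is false at $x$, then by induction every point of the ruler of $x$ satisfies $p$ and has an $S$-successor.
\end{proof}

\subsection{The forbidden pattern}

Call a point \emph{thick} if it has at least two successors of sort $\scc$. The formula
\[
\tau=\D\scc p\wedge\D\scc\overline p
\]
can be true only at thick points. Let $\gamma$ be the conjunction of the following Sahlqvist formulae:
\begin{gather}
\cell\wedge\D\sw p\to\Bx\sw p,\qquad \D\sbb p\to\Bx\sbb p,\tag{$\gamma1$}\\
\D S\D\sw p\to\D\sw\D\sw p,\tag{$\gamma2$}\\
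\cell\wedge\D\sw\D\sw(p\wedge\D\scc p)\to\D\sw p\vee\D S\D\sw\D\sw p\vee\D\sw\D\sw(p\wedge\Bx\scc p),\tag{$\gamma3$}\\
\D S\D\sw\D\sw p\to\D S\D\sw p\vee\D S\D S\D\sw\D\sw p\vee\D\sbb\D\sw p,\tag{$\gamma4$}\\
\D\sbb\D\sw(p\wedge\D\scc p)\to\D\sw p\vee\D\sbb\D\sw(p\wedge\Bx\scc p).\tag{$\gamma5$}
\end{gather}

Consider a frame validating $\beta$ and $(\gamma1)$. An $S$-path of cells $x_m,x_{m-1},\dots,x_0$ is \emph{equipped} if $x_0$ has no $S$-successor and each $x_n$ has a successor $w_n$ of sort $\sw$ and a successor $b_n$ of sort $\sbb$. By $(\gamma1)$ these successors are unique. Let $Z_n$ and $Y_n$ be the sets of successors of sort $\sw$ of $w_n$ and $b_n$, respectively, and put $Z_{-1}=\varnothing$.

\begin{lemma}\label{lemGamma}
The formulae $(\gamma2)$--$(\gamma5)$ are true at all points of an equipped path under all valuations if and only if, for all $n\le m$,
\begin{enumerate}
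\item[\rm(E2)] $w_{n-1}\in Z_n$, if $n\ge1$;
\item[\rm(E3)] every thick point of $Z_n$ lies in $\{w_n\}\cup Z_{n-1}$;
\item[\rm(E4)] $Z_{n-1}\subseteq\{w_{n-1}\}\cup Z_{n-2}\cup Y_n$, if $n\ge1$;
\item[\rm(E5)] every thick point of $Y_n$ equals $w_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluated at $x_n$, the formulae $(\gamma2)$ and $(\gamma4)$ express the inclusions (E2) and (E4). For $(\gamma3)$, let $z\in Z_n$ be thick, and make $p$ true only at $z$ and at one of its successors of sort $\scc$. At $x_n$ the antecedent holds and the last disjunct fails, so $z=w_n$ or $z\in Z_{n-1}$. Conversely, the antecedent provides some $z\in Z_n$ satisfying $p\wedge\D\scc p$. If $z$ is not thick, the last disjunct holds. If it is thick, (E3) gives one of the first two. The argument for $(\gamma5)$ is the same.
\end{proof}

We can now define the axiom:
\begin{align*}
\kappa&=\tau\wedge\D\sbb\top\wedge\D\sw\tau\wedge\Bx S\Bx\sw\Bx\sw\tau\wedge\big((\D\sw p\wedge\Bx S\Bx\sw\overline p)\vee(\D\sw\overline p\wedge\Bx S\Bx\sw p)\big),\\
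\chi&=\neg\big(\so\wedge p\wedge\Bx U(p\to(\Bx Sp\wedge\kappa))\big),\\
\varphi_M&=\beta\wedge\gamma\wedge\lambda\wedge\chi .
\end{align*}
The only variable of $\varphi_M$ is $p$. It plays three independent roles in $\chi$: it marks the ruler, it alternates along the points $w_n$, and it separates the points of sort $\scc$. An induction along the ruler gives the following fact about frames validating $\beta$:
\begin{equation}\label{eqKappa}
\text{if $\chi$ is false at $x$, then $x$ is an origin and $\kappa$ is true throughout its ruler.}
\end{equation}

\subsection{A Sahlqvist equivalent}

Let $\ell_n$ be $p$ for even $n$ and $\overline p$ for odd $n$. Using new variables $q_0,q_1,\dots$, define Sahlqvist antecedents
\[
\theta_n=\tau\wedge\D\sw(\ell_n\wedge\tau)\wedge\D\sbb\Box q_n\wedge\Bx S\Bx\sw\Bx\sw\overline q_n\wedge
\begin{cases}\Bx S\bot&\text{if }n=0,\\ \D S\theta_{n-1}&\text{if }n>0.\end{cases}
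\]
The next two lemmas show that $\theta_m$ describes the forbidden pattern on rulers of length $m$.

\begin{lemma}\label{lemForth}
Let $\mathcal F$ validate $\beta\wedge\gamma$. Suppose that $\chi$ is false at $x$ under some valuation and that the ruler of $x$ has finite length $m$. Then $\so\wedge\theta_m$ is true at $x$ under some valuation.
\end{lemma}

\begin{proof}
By \eqref{eqKappa}, the ruler $x=x_m,\dots,x_0$ is equipped, all $x_n$ and $w_n$ satisfy $\tau$, and the truth value of $p$ alternates along $w_0,\dots,w_m$. Moreover, for $n<m$ every point of $Z_n$ satisfies $\tau$ and is therefore thick. By (E3) and induction,
\begin{equation}\label{eqZ}
Z_n\subseteq\{w_0,\dots,w_n\}\qquad(n<m).
\end{equation}

We claim that $w_0,\dots,w_m$ are distinct. Otherwise let $l$ be least such that $w_l=w_j$ for some $j<l$. By (E2) and \eqref{eqZ},
\[
w_{l-1}\in Z_l=Z_j\subseteq\{w_0,\dots,w_j\}.
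\]
The minimality of $l$ gives $j=l-1$, which contradicts the alternation of $p$.

It follows that $Z_{n-1}\cap Y_n=\varnothing$ for $1\le n\le m$. Indeed, a common point would be thick, so it would equal $w_n$ by (E5), whereas $w_n\notin Z_{n-1}$ by \eqref{eqZ} and the claim.

If $p$ is false at $w_0$, reverse its value at all points of sort $\sw$; this does not affect $\tau$. Make $q_n$ true exactly at the successors of $b_n$. Then $\theta_n$ is true at $x_n$, by induction on $n$.
\end{proof}

\begin{lemma}\label{lemBack}
Let $\xi=(\cell\wedge\bigvee_{n\le m}\theta_n)\vee(\neg\cell\wedge p)$. Then $\so\wedge\theta_m\to\neg\chi[\xi/p]$ is valid on every frame validating $\beta\wedge\gamma$.
\end{lemma}

\begin{proof}
Fix a valuation. An origin satisfying $\theta_m$ satisfies $\xi$, and all $U$-successors are cells. So it suffices to show that a cell $x_n$ satisfying $\theta_n$, where $n\le m$, satisfies $\Bx S\xi\wedge\kappa[\xi/p]$. The first conjunct is clear. In $\kappa$ the variable $p$ is evaluated only at points of sort $\sw$ or $\scc$, where $\xi$ and $p$ agree. It is therefore enough to verify $\kappa$.

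The cell $x_n$ starts an equipped path $x_n,\dots,x_0$ in which $x_l$ satisfies $\theta_l$. Thus $w_l$ satisfies $\ell_l\wedge\tau$, and all conjuncts of $\kappa$ other than $\Bx S\Bx\sw\Bx\sw\tau$ follow at once. For $1\le l\le n$, the variable $q_l$ is true throughout $Y_l$ and false throughout $Z_{l-1}$. So these sets are disjoint, and (E4) gives $Z_{l-1}\subseteq\{w_{l-1}\}\cup Z_{l-2}$. Hence $Z_{n-1}\subseteq\{w_l:l<n\}$, and all these points satisfy $\tau$.
\end{proof}

The variable-free formula $\rho_N=\so\to\Bx S^{N+1}\bot$ says that all rulers have length at most $N$. Consider the Sahlqvist formula
\[
\sigma_N=\beta\wedge\gamma\wedge\rho_N\wedge\bigwedge_{m\le N}\neg(\so\wedge\theta_m).
\]

\begin{proposition}\label{propEquiv}
$\K\oplus\sigma_N=\K\oplus(\varphi_M\wedge\rho_N)$.
\end{proposition}

\begin{proof}
Every frame validating $\sigma_N$ validates $\lambda$ by Lemma~\ref{lemGrid}, and $\chi$ by Lemma~\ref{lemForth}. By Sahlqvist's theorem, $\varphi_M\wedge\rho_N\in\K\oplus\sigma_N$.

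Conversely, $\beta\wedge\gamma$ is Sahlqvist, so the implication of Lemma~\ref{lemBack} belongs to $\K\oplus(\beta\wedge\gamma)$. The formula $\chi[\xi/p]$ belongs to $\K\oplus\varphi_M$ by substitution. Hence $\neg(\so\wedge\theta_m)\in\K\oplus\varphi_M$ for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRuler}(a)]
We apply Lemma~\ref{lemGrid}. Under $(\mathrm B_1)$, the formula $\rho_N$ is valid on all frames of $\beta$, so it belongs to $\K\oplus\beta$. Under $(\mathrm B_2)$ it is valid on all finite frames of $\beta\wedge\lambda$, and under $(\mathrm B_3)$ on all frames of $\beta\wedge\lambda$. In each case $\varphi_M\equiv_i\varphi_M\wedge\rho_N$, and Proposition~\ref{propEquiv} gives $\varphi_M\equiv_i\sigma_N$.
\end{proof}

\section{Lower bounds for the ruler axioms}\label{secLower}

Let $m$ and $\psi$ be as in Theorem~\ref{thmRuler}(b). The case $m=0$ is trivial, so assume $m\ge1$. We construct one frame that refutes $\varphi_M$ and then modify it in two ways.

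\step{the model on the right} The cells of the frame $\fB_m$ are the arrays
\[
D^{t,j}\colon(t',j')\mapsto D_m(t+t',j+j')\qquad(t,j\in\mathbb N),
\]
with equal arrays identified. The sort of $D^{t,j}$ is $D_m(t,j)$. Each cell $y=D^{t,j}$ sees its own point $h(y)$ of sort $\srt h$, which sees $D^{t,j+1}$, and its own point of sort $\srt v$, which sees $D^{t+1,j}$. Put $x_n=D^{0,m-n}$ for $n\le m$. Then $x_m$ is the only origin, its ruler is $x_m,\dots,x_0$, and no other cell has sort $\srt1$.

We add a point $u$ of sort $\srt u$, points $c^+,c^-$ of sort $\scc$, and, for each $n\le m$, a point $w_n$ of sort $\sw$ and a point $b_n$ of sort $\sbb$. The additional edges are as follows (see Figure~\ref{figGadget}):
\begin{itemize}
\item $x_m$ sees $u$, and $u$ sees $x_0,\dots,x_m$;
\item $x_n$ sees $w_n,b_n,c^+,c^-$, and $b_n$ sees $w_n$;
\item $w_n$ sees $w_0,\dots,w_n,c^+,c^-$.
\end{itemize}

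\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,pt/.style={circle,draw,inner sep=0pt,minimum size=7mm}]
\foreach \n/\xx in {3/0,2/2.6,1/5.2,0/7.8}{
 \node[pt] (x\n) at (\xx,0) {$x_{\n}$};
 \node[pt] (b\n) at (\xx+1,1.1) {$b_{\n}$};
 \node[pt] (w\n) at (\xx,2.2) {$w_{\n}$};
 \draw[->] (x\n)--(w\n); \draw[->] (x\n)--(b\n); \draw[->] (b\n)--(w\n);}
\foreach \na/\nb in {3/2,2/1,1/0}{
 \draw[->] (x\na)--node[below]{$S$}(x\nb); \draw[->] (w\na)--(w\nb);}
\node[pt,dashed] (ws) at (3.9,3.4) {$w^*$};
\node[pt,dashed] (wss) at (6.2,3.4) {$w^{**}$};
\draw[->,dashed] (b2)--(ws); \draw[->,dashed] (w1)--(ws); \draw[->,dashed] (ws)--(wss);
\path[->,dashed] (wss) edge[loop right] (wss);
\end{tikzpicture}
\caption{Part of $\fB_3$, with the additions made in $\fA_{3,2}$ dashed. The relation on the points $w_n$ is reflexive and transitive. Points of sort $\scc$ are not shown.}
\label{figGadget}
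\end{figure}

\begin{lemma}\label{lemRight}
The frame $\fB_m$ validates $\beta\wedge\gamma\wedge\lambda$ and refutes $\chi$. It is finite if $m$ is periodic.
\end{lemma}

\begin{proof}
The axioms $\beta$ hold by the definition of $D_m$, because $\srt r$ does not occur in it, the symbols $\so,\srt1,\srt0$ occur only in row $0$, and $\#$ occurs only in column $0$. The only ruler is finite, so $\lambda$ is valid. Clearly $(\gamma1)$ is valid. The antecedents of $(\gamma2)$--$(\gamma5)$ are false off the ruler. On the ruler we have $Z_n=\{w_0,\dots,w_n\}$ and $Y_n=\{w_n\}$, so Lemma~\ref{lemGamma} applies. To refute $\chi$ at $x_m$, make $p$ true on the ruler, at $c^+$, and at $w_n$ for even $n$.

Each row of $D_m$ is eventually constant and determines the next row. If $m$ is periodic, all rows are constant from some column $J$ onwards. Then $D^{t,j}$ depends only on row $t$ and on $\min(j,J)$, so there are finitely many cells.
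\end{proof}

It follows that $\psi$ is not valid on $\fB_m$. Fix a valuation $V$ that refutes it and makes all variables outside $\psi$ false. The frames below add finitely many points to $\fB_m$ and validate $\varphi_M$, so by our hypothesis they validate $\psi$. In the covers that we define, every marker $z$ satisfies $z\lhd\{z\}$, and $y\lhd X$ holds only if $y$ has the same sort as all members of $X$. Edges to markers therefore always satisfy (C2) and (C3).

\subsection{The number of variables}\label{secVar}

Let $k=\var(\psi)$ and suppose that $m\ge4^k$. Consider the $m+1$ pairs
\[
\big(V(w_n),\ V(w_0)\cap\dots\cap V(w_n)\big)\qquad(n\le m).
\]
The second components form a decreasing chain of subsets of a $k$-element set. So there are at most $(k+1)2^k\le4^k$ different pairs, and some indices $j<l$ yield the same pair.

\step{the model on the left} The frame $\fA_{m,l}$ extends $\fB_m$ by points $w^*,w^{**}$ of sort $\sw$ and a point $c^*$ of sort $\scc$. The points $b_l$ and $w_{l-1}$ see $w^*$. Each of $w^*$ and $w^{**}$ sees $w^{**}$ and $c^*$.

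\begin{lemma}
The frame $\fA_{m,l}$ validates $\varphi_M$.
\end{lemma}

\begin{proof}
The formulae $\beta$, $\lambda$ and $(\gamma1)$ are unaffected, and the antecedents of $(\gamma2)$--$(\gamma5)$ are still false off the ruler. On the ruler, the only change is that $w^*$ has joined $Z_{l-1}$ and $Y_l$. Condition (E2) persists. So do (E3) and (E5), because $w^*$ is not thick, and (E4), because $w^*\in Y_l$. Finally, $\kappa$ is false at $x_l$ under every valuation, since $Z_{l-1}$ contains a point that is not thick. By \eqref{eqKappa}, $\chi$ is valid.
\end{proof}

\step{transfer of the refutation} Put $y\lhd\{y\}$ for every point $y$ of $\fB_m$, and
\[
c^*\lhd\{c^+,c^-\},\qquad w^*\lhd\{w_n\},\qquad w^{**}\lhd\{w_0,\dots,w_n\}\qquad\text{for both }n\in\{j,l\}.
\]
By the choice of $j$ and $l$, condition (C1) defines a valuation on $\fA_{m,l}$ without conflict. We check (C2) and (C3).
\begin{itemize}
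\item Old points keep their old edges, so for them only (C2) for the two new edges needs attention. For the edge from $b_l$ use $w^*\lhd\{w_l\}$. For the edge from $w_{l-1}$ use $w^*\lhd\{w_j\}$, noting that $w_{l-1}$ sees $w_j$.
\item Let $X$ be $\{w_n\}$ or $\{w_0,\dots,w_n\}$, where $n\in\{j,l\}$. Apart from markers, $R(X)$ is the union of $\{w_0,\dots,w_n\}$ and $\{c^+,c^-\}$, and each of these two sets meets $R(x)$ for every $x\in X$. They are related to $w^{**}$ and $c^*$, which are the successors of $w^*$ and of $w^{**}$.
\item The points $c^*,c^+,c^-$ see only markers.
\end{itemize}
So $\lhd$ is a cover. By Lemma~\ref{lemCover}, $\psi$ is refuted on $\fA_{m,l}$, a contradiction. Hence $4^{\var(\psi)}>m$.

\subsection{The modal depth}

Suppose that $\md(\psi)<m$. This time we spoil the far end of the ruler and keep an intact copy to serve as a source of witnesses.

\step{the model on the left} We obtain $\fA_m$ from $\fB_m$ in two steps. First add cells $x'_0,\dots,x'_{m-1}$ of sort $\srt1$, all seen by $u$, and points $h'_1,\dots,h'_{m-1}$ of sort $\srt h$. The cell $x'_n$ has the successors that $x_n$ has in $\fB_m$, except that $h(x_n)$ is replaced by $h'_n$ when $n\ge1$. The point $h'_n$ sees $x'_{n-1}$. Second, delete the edges from $x_0$ to $c^+$ and $c^-$, and let $x_0$ see a new point $c^*$ of sort $\scc$.

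\begin{lemma}\label{lemLeftDepth}
The frame $\fA_m$ validates $\varphi_M$ and has a ruler of length $m$.
\end{lemma}

\begin{proof}
The cells $x'_n$ and $x_n$ have the same $T$-successor, and their $E$-paths carry the same sorts. So $(\beta1)$--$(\beta4)$ persist. The $U$-successors of $x_m$ are closed under $S$, which gives $(\beta5)$. The primed cells form an equipped path with the same points $w_n,b_n$ as before, so $\gamma$ is valid. The only ruler is still $x_m,\dots,x_0$, so $\lambda$ is valid. Since $x_0$ is not thick, $\chi$ is valid by \eqref{eqKappa}.
\end{proof}

\step{transfer of the refutation} For a point $y$ of $\fB_m$, let $y'$ be its primed copy if it has one, where the copy of $h(x_n)$ is $h'_n$. Otherwise let $y'=y$. Put $y\lhd\{y\}$, $y'\lhd\{y\}$ and $c^*\lhd\{c^+,c^-\}$, and define the valuation by (C1). This is a cover: the edge from $x_0$ to $c^*$ matches the two deleted edges, and every other new edge is a copy of an old one.

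Let $\eta$ be a regular antecedent true at $y$ in $(\fB_m,V)$. We claim that:
\begin{enumerate}
\item if no path of length at most $\md(\eta)$ from $y$ in $\fB_m$ uses a deleted edge, then $\eta$ is true at $y$ in $\fA_m$;
\item if $\md(\eta)<m$, then $\eta$ is true at $y'$ in $\fA_m$.
\end{enumerate}
Both claims are proved by induction on $\eta$. Horn formulae are handled by Lemma~\ref{lemCover}(2). The cases of $\wedge$ and $\vee$ are immediate, as is the case of $\Diamond$ in (1).

For (2), let $\eta=\Diamond\eta_1$ with witness $z$. By construction $y'$ sees $z'$, and the induction hypothesis applies, unless $y=h(x_m)$ and $z=x_{m-1}$. In that case $y'=y$ still sees $z$. A path from $x_{m-1}$ cannot reach $u$, so it needs $2(m-1)$ steps to reach $x_0$. As $\md(\eta_1)<m-1$, claim (1) shows that $\eta_1$ is true at $z$ in $\fA_m$.

Applying (2) to $\neg\psi$, we find that $\psi$ is refuted on $\fA_m$, a contradiction. Hence $\md(\psi)\ge m$, and the proof of Theorem~\ref{thmRuler} is complete.

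\section{The size of the gap}\label{secGap}

\begin{theorem}\label{thmMain}
There is a computable function $g$ such that, for each $i\in\{1,2,3\}$, each of the three measures $\mu$, and all $n$,
\[
\BB_i(n)\le\Gap^\mu_i(g(n))\qquad\text{and}\qquad\Gap^\mu_i(n)\le\BB_i(g(n)).
\]
For each $i$, the first inequality is witnessed for all three measures by a single formula $\varphi$ in one variable, and every regular $\psi\equiv_i\varphi$ has $\mu(\psi)\ge\BB_i(n)$. The theorem remains true if $\Gap$ is defined with inductive in place of Sahlqvist formulae.
\end{theorem}

The lower bound requires automata whose inputs are bounded in the sense of $(\mathrm B_i)$, but only by a very large number. They are supplied by the next lemma, which is proved in Appendix~\ref{appMachines}.

\begin{lemma}\label{lemMachines}
From $i\in\{1,2,3\}$ and an oracle machine $Q$ one can compute an automaton $M$ with the following property. If $Q$ outputs $y$ with oracle $\emptyset^{(i-1)}$, then there is a finite $N\ge4^y$ such that $(\mathrm B_i)$ holds for $N$, the automaton $M$ does not reject $N$, and, if $i\le2$, the number $N$ is periodic.
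\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
\textsc{Lower bound.} There are finitely many oracle machines with at most $n$ states. So we can compute a number $g(n)$ bounding $|\varphi_M|$ for all the automata $M$ that Lemma~\ref{lemMachines} produces from them. Let $Q$ be such a machine with output $y=\BB_i(n)$, and take the corresponding $M$ and $N$. By Theorem~\ref{thmRuler}(a), $\varphi_M$ has a Sahlqvist $\equiv_i$-equivalent. By Theorem~\ref{thmRuler}(b) with $m=N$, every regular $\psi\equiv_i\varphi_M$ satisfies $\var(\psi)>y$ and $\md(\psi)\ge4^y$, and hence also $|\psi|>y$.

\smallskip\noindent
\textsc{Upper bound.} It suffices to treat length, which bounds the other two measures. We describe a procedure with oracle $\emptyset^{(i-1)}$ that, given $\varphi$, finds a Sahlqvist $\sigma\equiv_i\varphi$ whenever one exists.

The relation $\equiv_1$ is computably enumerable and $\equiv_2$ is $\Pi_1$, so for $i\le2$ a direct search works. For $i=3$, search for a Sahlqvist formula $\sigma$ such that
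\begin{equation}\label{eqWeakest}
\varphi\in\K\oplus\sigma,\quad\text{and}\quad\sigma\in\K\oplus\sigma'\ \text{ for every Sahlqvist $\sigma'$ with }\varphi\in\K\oplus\sigma'.
\end{equation}
This condition is $\Pi_2$, so the oracle $\emptyset''$ decides it. Suppose that $\sigma_0\equiv_3\varphi$ is Sahlqvist. By Sahlqvist's theorem, $\sigma_0$ satisfies \eqref{eqWeakest}, so the search stops at some $\sigma$. Every frame of $\sigma$ validates $\varphi$. Taking $\sigma'=\sigma_0$ shows that every frame of $\varphi$ validates $\sigma$. Hence $\sigma\equiv_3\varphi$.

For each $\varphi$ we can thus compute an oracle machine that outputs the length of a Sahlqvist $\equiv_i$-equivalent of $\varphi$, if there is one. Enlarge $g(n)$ so that it bounds the number of states of these machines for all $\varphi$ of length at most $n$, up to renaming of variables.

The upper bound uses only that the Sahlqvist formulae form a decidable set of Kripke complete axioms. The inductive formulae have this property too, and they lie between the Sahlqvist and the regular formulae. This proves the last claim.
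\end{proof}

We may and do assume that $g$ is strictly increasing. The next corollary is the answer to the question in \cite{BFHI}.

\begin{corollary}\label{corAnswer}
Let $f\colon\mathbb N\to\mathbb N$ be computable in $\emptyset''$. There is a sequence of one-variable formulae $\varphi_n$ with $|\varphi_n|\to\infty$, each defining the same frames as some Sahlqvist formula, such that every regular $\psi_n$ defining the same frames as $\varphi_n$ satisfies
\[
\var(\psi_n)>f(|\varphi_n|)\qquad\text{and}\qquad\md(\psi_n)>f(|\varphi_n|).
\]
If $f$ is computable, the $\varphi_n$ can be chosen so that each logic $\K\oplus\varphi_n$ is axiomatised by a Sahlqvist formula.
\end{corollary}

\begin{proof}
We may assume that $f$ is non-decreasing. For all large $n$ we have $\BB_3(n)>f(g(n))$, so the witnesses in Theorem~\ref{thmMain} for these $n$ are as required. Their lengths tend to infinity, since each formula can witness only finitely many values of $\BB_3$. If $f$ is computable, use the witnesses for $i=1$ instead. Their lower bound comes from a periodic $N$, so by Theorem~\ref{thmRuler}(b) it holds for every regular formula with the same finite frames.
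\end{proof}

\section{First-order correspondents}\label{secFO}

One might hope to avoid the gap by enlarging the class of permitted axioms. For length this is impossible as long as correspondents remain computable. Let $L(n)$ be the maximum, over the first-order definable modal formulae of length at most $n$, of the length of a shortest first-order sentence defining the same frames.

\begin{theorem}\label{thmFO}
The function $L$ eventually exceeds every function computable in $\emptyset''$, already when the maximum is restricted to one-variable formulae with Sahlqvist-definable classes of frames. On the other hand, $L(n)\le\BB_3(g'(n))$ for some computable $g'$.
\end{theorem}

\begin{proof}
For a first-order sentence $\alpha$, the statement that $\varphi$ is valid on all models of $\alpha$ is computably enumerable: it says that $\alpha$ entails the universal closure of the standard translation of $\varphi$. So we can repeat the search \eqref{eqWeakest} with first-order sentences and entailment, which gives the upper bound.

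For the lower bound, let $M$ and $N\ge\BB_3(n)$ be as in the proof of Theorem~\ref{thmMain} for $i=3$, and let $\alpha$ be a shortest correspondent of $\varphi_M$. The formulae $\rho_j$ are variable-free, so we may regard them as first-order sentences. The sentence $\alpha$ entails $\rho_N$. It does not entail $\rho_j$ for $j<N$, because $\fA_N$ is a model of $\alpha$ by Lemma~\ref{lemLeftDepth}.

Consider a machine without oracle that has $M$ and $\alpha$ built in, enumerates the consequences of $\alpha$ until it finds some $\rho_j$, and outputs $j$. It halts with output at least $N$. Hence
\[
\BB_3(n)\le\BB_1\big(e(n+|\alpha|)\big)
\]
for a fixed increasing computable function $e$.

Now let $f$ be non-decreasing and computable in $\emptyset''$. If $g(n)\le l<g(n+1)$ and $L(l)\le f(l)$, then $|\alpha|\le f(g(n+1))$, and so
\[
\BB_3(n)\le\BB_1\big(e(n+f(g(n+1)))\big).
\]
The right-hand side is computable in $\emptyset''$. So this happens for only finitely many $n$, and therefore for only finitely many $l$.
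\end{proof}

\begin{remark}
Let $\mathcal S$ be any class of modal formulae containing the Sahlqvist formulae, and suppose that some algorithm returns a first-order correspondent for each member of $\mathcal S$. An example is the class of formulae on which SQEMA succeeds \cite{SQEMA}. In the proof above we can build a shortest $\psi\in\mathcal S$ with $\psi\equiv_3\varphi_M$ into the machine, and let the machine compute $\alpha$ from it. So the worst-case length of a shortest equivalent in $\mathcal S$ also eventually exceeds every $\emptyset''$-computable function.
\end{remark}

\section{Conclusion}\label{secConc}

The cost of putting an axiom into Sahlqvist form is the same for length, modal depth and number of variables, and it is fixed by the notion of equivalence: logics, finite frames and arbitrary frames give the first three busy beaver functions. If each measure is compared only with itself, the gaps in variables and in depth are bounded by no function at all. One variable can be traded for arbitrarily many (Corollary~\ref{corAnswer}), and depth two for arbitrarily large depth (Theorem~\ref{thmDepth}).

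Theorem~\ref{thmDepth} concerns preorders, but the frames used for Theorem~\ref{thmMain} are not transitive, and our variable-free sorts are not available over $\mathsf{S4}$.

\begin{question}
Does Theorem~\ref{thmMain} hold for axioms of extensions of $\mathsf{K4}$, or of $\mathsf{S4}$?
\end{question}

Covers treat Sahlqvist and inductive formulae alike, so they say nothing about the following comparison.

\begin{question}
Among inductive formulae that have a Sahlqvist equivalent, is the length of a shortest such equivalent computably bounded?
\end{question}

\appendix

\section{From oracle machines to automata}\label{appMachines}

\begin{proof}[Proof of Lemma~\ref{lemMachines}]
It suffices to describe a deterministic Turing machine with a one-way infinite tape and input $1^m$. The usual encoding turns it into an automaton in which row $t+1$ of $D_m$ represents the configuration after $t$ steps, a halting configuration is repeated forever, and $\srt r$ appears exactly when the machine enters its rejecting state.

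By Post's theorem \cite{Soare}, the statement ``$Q$ outputs $y$ with oracle $\emptyset^{(i-1)}$'' can be written, uniformly in $Q$, as $\exists z\,P_0(y,z)$ with $P_0$ in $\Pi_{i-1}$; here $\Pi_0$ means decidable. Let $P(x)$ say that $x=4^y(2z+1)$ for some $y,z$ with $P_0(y,z)$. Then $P$ is also in $\Pi_{i-1}$. If $Q$ outputs $y$, then $P$ has a least solution $x_0$, and $x_0\ge4^y$.

\smallskip\noindent
\textsc{Case $i=1$.} The machine searches for $x_0$ on a second track, leaving the input untouched. It then inspects input square $x_0+1$. It rejects if this square holds a $1$, and otherwise halts without rejecting. The rejected $m\le\omega$ are exactly those greater than $x_0$, and $x_0$ is periodic. Take $N=x_0$.

\smallskip\noindent
\textsc{Case $i=2$.} On input $1^m$ the machine searches for counterexamples to the $\Pi_1$ statements $P(0),\dots,P(m-1)$, and halts when it has found them all. It never rejects, and it maintains a growing counter so that no configuration recurs before it halts. A finite $m$ is then periodic exactly when $m\le x_0$. Take $N=x_0$.

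\smallskip\noindent
\textsc{Case $i=3$.} We give a quantitative form of the fact that cofiniteness of enumerable sets is $\Sigma_3$-complete \cite{Soare}. Write $P(x)$ as $\forall u\,\exists v\,P_1(x,u,v)$ with $P_1$ decidable. A \emph{certificate against $x$} is a sequence $(v_0,\dots,v_{u-1})$, possibly empty, such that each $v_j$ is the least $v$ with $P_1(x,j,v)$, and no $v$ satisfies $P_1(x,u,v)$. Being a certificate is a $\Pi_1$ property. There is exactly one certificate against $x$ if $P(x)$ fails, and there is none if $P(x)$ holds.

Let $A$ be the set of codes of finite sequences $(s_0,\dots,s_{l-1})$ in which each $s_x$ is a certificate against $x$. Then $A$ is $\Pi_1$. It has exactly one element for each $l\le x_0$, and no others. Thus $A$ has $x_0+1$ elements, and $N=\max A$ is at least $x_0$. The complement of $A$ is computably enumerable, uniformly in $Q$, so we can let the machine reject a finite $m$ exactly when $m\notin A$.
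\end{proof}

\end{document}
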